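\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\Nbin}{N_{\mathrm{bin}}}
\newcommand{\Ncg}{N_{\mathrm{cg}}}
\newcommand{\Nfin}{N_{\mathrm{fin}}}
\newcommand{\Nden}{N_{\mathrm{den}}}
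\newcommand{\Nall}{N_{\mathrm{all}}}

\begin{document}
\title{Counting Conditional Independence Structures - the Discrete, Continuous and Singular Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many different patterns of conditional independence can be exhibited by $n$ random variables. We first treat variables which have a joint density with respect to a product measure, as all discrete variables do, and show that the number of patterns is $2^{\Theta(2^n)}$. The lower bound is attained already by strictly positive distributions on binary variables whose patterns are compositional graphoids. This proves, in a sharp form, a conjecture of Boege on the number of probabilistic compositional graphoids. We also solve the counting problem when the size of the conditioning sets is restricted, with the exact leading constant if this size is $o(n)$.

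We then drop the assumption that a density exists. The answer changes: arbitrary random variables exhibit $2^{\Theta(n2^n)}$ patterns. In particular, almost every pattern of conditional independence can be realized only by a distribution without a density.
\end{abstract}

\section{Introduction}\label{sec. intro}
Consider $n$ jointly distributed random variables $X_1,\ldots,X_n$. For each pair $i,j$ and each set $K$ of other indices, record whether $X_i$ and $X_j$ are conditionally independent given $X_K$. The resulting table of $\binom{n}{2}2^{n-2}$ bits is the \emph{conditional independence structure} of the variables. Its entries constrain each other, so most tables never occur. The goal is to find how many do.

This number is the basic limit on any language for describing conditional independence. Graphical models \cite{Pearl88} describe a structure by $O(n^2)$ bits, and can therefore cover only $2^{O(n^2)}$ structures. Most graphical models in common use, and all non-degenerate Gaussian vectors, obey two rules called intersection and composition. Structures which obey both are called \emph{compositional graphoids}. In \cite{AAZ22}, Amini, Aragam and Zhou developed a representation of conditional independence which relies on these rules and uses no graph. One would like to know how short a representation can be, with the two rules or without them.

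The study of conditional independence as an abstract relation goes back to Dawid \cite{Dawid79} and Pearl \cite{Pearl88}. In \cite{Studeny92}, Studen\'y showed that the structures of discrete variables have no finite axiomatization. Their classification for four variables was completed by Mat\'u\v{s} \cite{Matus99}, and there are $18478$ of them \cite{Simecek06}. For large $n$, Studen\'y \cite[Section 3.6]{Studeny05} used parity distributions on sets of size $\lfloor n/2\rfloor$ to show that graphs cannot suffice. His construction gives $2^{\Omega(2^n/\sqrt{n})}$ structures. In the other direction, the structure of finite-valued variables is determined by the face of the cone of submodular functions on which their entropy function lies \cite{Studeny05}. Describing a face by at most $2^n$ facets gives the upper bound $2^{O(2^n\log n)}$. In \cite{LPP25}, Loho, Padrol and Poullot constructed $2^{\Omega(2^n)}$ rays of this cone. A face of the cone, however, need not correspond to any distribution.

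Much less was known for compositional graphoids, since parity distributions violate composition. In \cite{BK20}, Boege and Kahle constructed $2^{\Omega(n2^n)}$ abstract compositional graphoids, with no random variables attached, and observed that Gaussian vectors yield only $2^{O(n^3)}$ structures. In \cite[Conjecture 5.1]{Boege25}, Boege conjectured that the number of compositional graphoids realized by $n$ discrete variables is
\begin{equation}\label{eq. conjecture}
2^{2^{\Omega(n^{\varepsilon})}} \quad \text{for some } \varepsilon>0.
\end{equation}

In this paper we prove this conjecture, and determine the order of the logarithm of the number of structures. Strictly positive binary distributions realize at least $2^{2^{n-2}-1}$ compositional graphoids, while all distributions with a density together realize at most $22^{2^n}$ structures of any kind. Thus, restricting the alphabet, requiring positivity and imposing both rules saves only a constant factor in description length. The existence of a density, on the other hand, saves a factor of order $n$: arbitrary distributions realize $2^{\Theta(n2^n)}$ structures.

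Section \ref{sec. formulation} fixes the notation. Section \ref{sec. density} deals with distributions which have a density, and Section \ref{sec. arbitrary} with arbitrary ones. In more detail, Section \ref{sec. upper} encodes a structure by one short integer vector, which gives the upper bound. Section \ref{sec. binary} contains the binary construction and the proof of \eqref{eq. conjecture}, and Section \ref{sec. order} treats conditioning sets of restricted size. Section \ref{sec. arbitrary upper} derives the general upper bound from mean square estimation errors, and Section \ref{sec. arbitrary lower} matches it by an infinite sequence of secret sharing steps. The two constructions do not depend on each other. Section \ref{sec. conc} lists what remains open.

\section{Problem Formulation}\label{sec. formulation}
Let $n\geq 2$ and $[n]=\{1,\ldots,n\}$. Let $X=(X_1,\ldots,X_n)$, where each $X_i$ takes values in an arbitrary measurable space, and write $X_A=(X_i)_{i\in A}$. Unions of disjoint sets are written by juxtaposition, so that $ijK=\{i,j\}\cup K$. We write $A\ind B\mid C$ if $X_A$ and $X_B$ are conditionally independent given $X_C$. The logarithm $\log$ is to the base $2$.

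\begin{definition}
A \emph{statement} is a symbol $(ij|K)$, where $\{i,j\}$ is a two-element subset of $[n]$ and $K\subseteq[n]\setminus\{i,j\}$. Its \emph{order} is $|K|$. The set of all statements is denoted by $\calS_n$. The \emph{structure} of $X$ is
\begin{equation}
M(X)=\{(ij|K)\in\calS_n : i\ind j\mid K\}.
\end{equation}
\end{definition}

Nothing is lost by considering single indices $i,j$. For disjoint $A,B,C$, the relation $A\ind B\mid C$ holds if and only if $(ij|K)\in M(X)$ for all $i\in A$, $j\in B$ and $C\subseteq K\subseteq ABC\setminus\{i,j\}$ \cite{Matus92}.

\begin{definition}
The structure $M(X)$ is a \emph{compositional graphoid} if, for all disjoint $A,B,C,D\subseteq[n]$ with $A,B,C$ non-empty,
\begin{align}
A\ind B\mid CD \ \text{ and } \ A\ind C\mid BD \quad&\Longrightarrow\quad A\ind BC\mid D, \label{eq. intersection}\\
A\ind B\mid D \ \text{ and } \ A\ind C\mid D \quad&\Longrightarrow\quad A\ind BC\mid D. \label{eq. composition}
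\end{align}
\end{definition}

We say that $X$ \emph{has a density} if its law is absolutely continuous with respect to a product $\nu_1\times\cdots\times\nu_n$ of $\sigma$-finite measures. This includes finite and countable alphabets, Lebesgue densities, and mixtures of the two types of coordinates. No entropy is assumed to be finite. We count the distinct sets $M(X)$ in five settings:
\begin{itemize}
\item $\Nall(n)$: $X$ is arbitrary.
\item $\Nden(n)$: $X$ has a density.
\item $\Nfin(n)$: each $X_i$ takes finitely many values.
\item $\Ncg(n)$: in addition, $M(X)$ is a compositional graphoid.
\item $\Nbin(n)$: in addition, each $X_i$ is binary and all $2^n$ outcomes have positive probability.
\end{itemize}
Thus $\Nbin\leq\Ncg\leq\Nfin\leq\Nden\leq\Nall$, and the conjecture \eqref{eq. conjecture} concerns $\Ncg$. For finite alphabets, the counts have well defined growth constants.

\begin{proposition}\label{prop. limit}
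The sequences $2^{-n}\log\Ncg(n)$ and $2^{-n}\log\Nfin(n)$ are non-decreasing. Their limits $\kappa_{\mathrm{cg}}$ and $\kappa_{\mathrm{fin}}$ satisfy
\begin{equation}
\frac14\leq\kappa_{\mathrm{cg}}\leq\kappa_{\mathrm{fin}}\leq\log 22<4.46.
\end{equation}
\end{proposition}

The proof, which uses Theorem \ref{theo. upper} below, is given in Appendix \ref{app. limit}. By monotonicity, the count for four variables implies $\kappa_{\mathrm{fin}}>0.88$.

\section{Structures of Distributions with a Density}\label{sec. density}
This section shows that $\Nbin$, $\Ncg$, $\Nfin$ and $\Nden$ are all $2^{\Theta(2^n)}$. We bound the largest of them from above, then the smallest from below, and finally extend the count to statements of restricted order.

\subsection{An Upper Bound on the Number of Structures}\label{sec. upper}
We begin with a counting lemma, which will be used again in Section \ref{sec. arbitrary upper}. Let $\{u_\sigma\}_{\sigma\in\calS}$ be a finite family of vectors in $\Z^d$, and put $u(B)=\sum_{\sigma\in B}u_\sigma$ for $B\subseteq\calS$. Call $M\subseteq\calS$ \emph{closed} if it has the following two properties.
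\begin{itemize}
\item[(C1)] If $u_\tau$ is in the real linear span of $\{u_\sigma\}_{\sigma\in M}$, then $\tau\in M$.
\item[(C2)] If $B\subseteq\calS$, $B'\subseteq M$ and $u(B)=u(B')$, then $B\subseteq M$.
\end{itemize}
For each closed $M$, fix $B_M\subseteq M$ such that $\{u_\sigma\}_{\sigma\in B_M}$ is a basis of the span in (C1), and let $s_M=u(B_M)$.

\begin{lemma}\label{lem. count}
The map $M\mapsto s_M$ is one-to-one. If $\|u_\sigma\|_1\leq w$ for all $\sigma$, then for every $0<\theta<1$ the number of closed sets is at most
\begin{equation}\label{eq. count}
\left(\theta^{-w}\,\frac{1+\theta}{1-\theta}\right)^d.
\end{equation}
In particular, it is at most $22^d$ if $w=4$, and at most $12^d$ if $w=2$.
\end{lemma}
\begin{proof}
Suppose $s_M=s_{M'}$. Property (C2) of $M'$ gives $B_M\subseteq M'$, and then (C1) gives $M\subseteq M'$. By symmetry, $M=M'$.

Since $|B_M|\leq d$, we have $\|s_M\|_1\leq wd$. The number of integer vectors of at most this norm is bounded by
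\begin{equation}
\sum_{s\in\Z^d}\theta^{\|s\|_1-wd}=\theta^{-wd}\left(\frac{1+\theta}{1-\theta}\right)^d.
\end{equation}
For $w=4$ and $\theta=4/5$, the base in \eqref{eq. count} is $5625/256<22$. For $w=2$ and $\theta=3/5$, it is $100/9<12$.
\end{proof}

Now let $\{e_A\}_{A\subseteq[n]}$ be the standard basis of $\Z^{2^n}$, and for $\sigma=(ij|K)$ define
\begin{equation}\label{eq. imset}
u_\sigma=e_{iK}+e_{jK}-e_K-e_{ijK}.
\end{equation}

\begin{theorem}\label{theo. upper}
If $X$ has a density, then $M(X)$ is closed with respect to the vectors \eqref{eq. imset}. Consequently,
\begin{equation}
\Nden(n)\leq 22^{2^n}.
\end{equation}
\end{theorem}
\begin{proof}
Let $p_A$ be the density of $X_A$, with $p_\emptyset=1$. Almost surely $0<p_A(X_A)<\infty$ for all $A$, so the random vector $L=(-\ln p_A(X_A))_{A\subseteq[n]}$ is finite. For $\sigma=(ij|K)$, let
\begin{equation}
r_\sigma=\frac{p_{iK}\,p_{jK}}{p_K},\qquad
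\imath_\sigma=\langle u_\sigma,L\rangle=\ln\frac{p_{ijK}(X_{ijK})}{r_\sigma(X_{ijK})},
\end{equation}
where $r_\sigma=0$ if $p_K\in\{0,\infty\}$. The function $r_\sigma$ is a probability density, and $\sigma\in M(X)$ if and only if $p_{ijK}=r_\sigma$ almost everywhere. As both densities integrate to one, it is enough that they agree where $p_{ijK}>0$. Hence
\begin{equation}\label{eq. pointwise}
\sigma\in M(X)\quad\Longleftrightarrow\quad \imath_\sigma=0\ \text{ almost surely}.
\end{equation}
Since $\imath_\sigma$ is linear in $u_\sigma$, property (C1) follows.

For (C2), suppose that $u(B)=u(B')$ with $B'\subseteq M(X)$. Then $\sum_{\sigma\in B}\imath_\sigma=\langle u(B'),L\rangle=0$ almost surely. Therefore,
\begin{eqnarray}
E\sum_{\sigma\in B}\left(\imath_\sigma+e^{-\imath_\sigma}-1\right)
&=&\sum_{\sigma\in B}\left(Ee^{-\imath_\sigma}-1\right)
\nonumber\\
&=&\sum_{\sigma=(ij|K)\in B}\left(\int_{\{p_{ijK}>0\}}r_\sigma-1\right)
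\nonumber\\
&\leq&0.
\end{eqnarray}
The function $t+e^{-t}-1$ is non-negative and vanishes only at $t=0$. Thus $\imath_\sigma=0$ almost surely for each $\sigma\in B$, and $B\subseteq M(X)$ by \eqref{eq. pointwise}. The bound now follows from Lemma \ref{lem. count}, with $d=2^n$ and $w=4$.
\end{proof}

Up to sign, the vectors \eqref{eq. imset} are Studen\'y's elementary imsets. The representation of a structure by a sum of them is also his, for distributions of finite multi-information \cite{Studeny05}. The gain here comes from counting the sums rather than the sets being summed. Listing the members of $B_M$ costs order $\log n$ bits per member. Their sum forgets which terms came from which statement, and costs a bounded number of bits per coordinate. A similar use of degree vectors, to label the simplices in a triangulation of a root polytope, appears in Postnikov \cite{Postnikov09}.

\subsection{A Lower Bound for Positive Binary Distributions}\label{sec. binary}
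We now ask which conditioning sets can make one fixed pair of variables independent. Let $R=\{3,\ldots,n\}$, and for a family $\calK$ of subsets of $R$ put
\begin{equation}
M_\calK=\{(12|K):K\in\calK\}.
\end{equation}
For binary variables there is one classical obstruction, known as weak transitivity \cite{Pearl88}. The next theorem shows that there is no other.

\begin{theorem}\label{theo. binary}
For a family $\calK$ of subsets of $R$, the following are equivalent.
\begin{itemize}
\item[(i)] $M(X)=M_\calK$ for some binary $X$ with a strictly positive distribution.
\item[(ii)] $M(X)=M_\calK$ for some binary $X$.
\item[(iii)] $\calK$ does not contain both the empty set and a singleton.
\end{itemize}
\end{theorem}

The statement $(12|K)$ amounts to $2^{|K|}$ equations, so the statements of this form involve $3^{n-2}$ equations in fewer than $2^n$ unknowns. In the construction below, all but one of the equations for each $K$ hold identically. The remaining ones form a triangular linear system. It is solved by M\"obius inversion, in the coordinates used by Drton and Richardson \cite{DR08} for binary distributions.

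\begin{proof}[Proof (Theorem \ref{theo. binary})]
Clearly (i) implies (ii). Assume (ii), and suppose $\emptyset,\{l\}\in\calK$. Take all the values to be real numbers. By the law of total covariance,
\begin{equation}
0=\Cov(X_1,X_2)=\Cov\big(E[X_1|X_l],E[X_2|X_l]\big).
\end{equation}
Two functions of a binary variable are uncorrelated only if one of them is almost surely constant. As $X_1$ and $X_2$ are binary, one of them is then independent of $X_l$. This contradicts $M(X)=M_\calK$, so (iii) holds.

Assume now (iii). Let $x_1,x_2\in\{-1,1\}$ and $z\in\{0,1\}^R$. For a real function $f$ on $\{0,1\}^R$ and $K\subseteq R$, let $f_K(z_K)$ be the sum of $f$ over the coordinates outside $K$. Put $a(K)=0$ for $K\in\calK$ and $a(K)=1$ otherwise. With $O(z)=\{l\in R:z_l=0\}$, define
\begin{equation}
\alpha(z)=\sum_{O(z)\subseteq J\subseteq R}(-1)^{|J\setminus O(z)|}a(J),\qquad \beta(z)=\mathbf{1}\{z=0\}.
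\end{equation}
Then $\beta_K(z_K)=\mathbf{1}\{z_K=0\}$, and
\begin{equation}\label{eq. mobius}
\alpha_K(0)=\sum_{K\subseteq J\subseteq R}a(J)\sum_{K\subseteq O\subseteq J}(-1)^{|J\setminus O|}=a(K).
\end{equation}
Let $\pi$ be a function on $\{0,1\}^R$ with $\pi>|\alpha|+1$, to be chosen later. Let the distribution of $X$ be proportional to the positive weights
\begin{equation}\label{eq. weights}
p(x_1,x_2,z)=\pi(z)+x_1\alpha(z)+x_2\beta(z).
\end{equation}
A statement $(ij|K)$ holds if and only if, for each value of $X_K$, the $2\times2$ table of the marginal weights of $(X_i,X_j)$ has determinant zero. There are three types of statements.

\emph{Statements $(12|K)$.} The table has entries $\pi_K+x_1\alpha_K+x_2\beta_K$, evaluated at $z_K$. Its determinant is
\begin{equation}
\left[\pi_K^2-(\alpha_K+\beta_K)^2\right]-\left[\pi_K^2-(\alpha_K-\beta_K)^2\right]=-4\alpha_K\beta_K.
\end{equation}
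This is zero for $z_K\neq0$, and by \eqref{eq. mobius} it equals $-4a(K)$ for $z_K=0$. Thus, for every choice of $\pi$, the statement holds if and only if $K\in\calK$.

\emph{Statements $(lm|K)$ with $l,m\in R$.} Let $J=(K\cap R)\cup\{l,m\}$ and fix any value of $X_K$. Up to a common positive factor, each entry of the table is a value of $\pi_J$ plus a term which does not depend on $\pi$. These four values of $\pi_J$ are sums of disjoint non-empty sets of the variables $\pi(z)$. Hence the determinant is a non-zero polynomial in $\pi$.

\emph{Statements $(1l|K)$ and $(2l|K)$ with $l\in R$.} Consider $(1l|K)$ and let $J=(K\cap R)\cup\{l\}$. Fix a value of $X_K$, and let $y$ be its part in $K\cap R$. Put $\tilde\pi=\pi+x_2\beta$ if $2\in K$, and $\tilde\pi=\pi$ otherwise. Up to a positive factor, the determinant is
\begin{equation}
\alpha_J(y,0)\,\tilde\pi_J(y,1)-\alpha_J(y,1)\,\tilde\pi_J(y,0),
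\end{equation}
where the second argument is $z_l$. This is a non-zero polynomial in $\pi$ for some $y$, unless $\alpha_J$ vanishes identically. In that case, summation and \eqref{eq. mobius} would give $a(\emptyset)=a(\{l\})=0$, contrary to (iii). The same argument applies to $(2l|K)$ with the roles of $(x_1,\alpha)$ and $(x_2,\beta)$ exchanged, since $\beta_J(0)=1$.

We have obtained one non-zero polynomial for each statement of the second or third type. The condition $\pi>|\alpha|+1$ defines a non-empty open set, so it contains a point at which none of these finitely many polynomials vanishes. For this $\pi$ we have $M(X)=M_\calK$.
\end{proof}

\begin{example}[\textit{Four binary variables}]
Let $n=4$ and $\calK=\{\{3\},\{4\}\}$. At $z=00,01,10,11$, the function $\alpha$ takes the values $1,-1,-1,2$, and $\beta$ takes the values $1,0,0,0$. For almost every $\pi>3$, the weights \eqref{eq. weights} make $X_1$ and $X_2$ independent given $X_3$ and independent given $X_4$. They are dependent given both variables or given neither, and no other independence holds.
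\end{example}

Combining the two theorems gives the main result of this section.

\begin{corollary}\label{cor. main}
For every $n\geq2$,
\begin{equation}
2^{2^{n-2}-1}\leq\Nbin(n)\leq\Ncg(n)\leq\Nfin(n)\leq\Nden(n)\leq22^{2^n}.
\end{equation}
In particular, \eqref{eq. conjecture} holds with $\varepsilon=1$, and with no larger $\varepsilon$.
\end{corollary}
\begin{proof}
There are $2^{2^{n-2}-1}$ families $\calK$ with $\emptyset\notin\calK$, and Theorem \ref{theo. binary} realizes each of them. Suppose that $M(X)=M_\calK$ and that the premises of \eqref{eq. intersection} or \eqref{eq. composition} hold. Choose $i\in A$, $j\in B$ and $l\in C$. Then $M(X)$ contains a statement about the pair $\{i,j\}$ and a statement about the different pair $\{i,l\}$, which is impossible. Hence $M_\calK$ is a compositional graphoid. The upper bound is Theorem \ref{theo. upper}.
\end{proof}

\begin{remark}
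A \emph{gaussoid} \cite{LM07} is a compositional graphoid in which $(ij|K)$ and $(ij|lK)$ together imply $(il|K)$ or $(jl|K)$. If all members of $\calK$ have odd size, the premise of this rule never occurs in $M_\calK$. For $n\geq3$, positive binary distributions therefore realize at least $2^{2^{n-3}}$ gaussoids, whereas Gaussian vectors realize only $2^{O(n^3)}$ \cite{BK20}.
\end{remark}

\subsection{Statements of Restricted Order}\label{sec. order}
In statistical practice, conditional independence is often tested only for small conditioning sets. For $0\leq k\leq n-2$, let $N(n,k)$ be the number of distinct sets $\{(ij|K)\in M(X):|K|\leq k\}$, where $X$ has a density. Let $N^+(n,k)$ be the same count for strictly positive binary distributions, with no further rule imposed. Put
\begin{equation}
D=\sum_{t=0}^{k+2}\binom{n}{t},\qquad T=\binom{n}{k+2}.
\end{equation}

\begin{theorem}\label{theo. order}
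For all $0\leq k\leq n-2$,
\begin{equation}\label{eq. order uniform}
\frac{D}{8}\leq\log N^+(n,k)\leq\log N(n,k)\leq D\log22.
\end{equation}
If $n\to\infty$ and $k=o(n)$, then both logarithms are $(1+o(1))\binom{n}{k+2}$.
\end{theorem}

The proof refines that of Lemma \ref{lem. count}, and is given in Appendix \ref{app. order}. A set of $k+2$ variables carries $\binom{k+2}{2}$ statements of order $k$. The theorem says that for $k=o(n)$ they contribute, together and on average, a single bit.

\section{Structures of Arbitrary Distributions}\label{sec. arbitrary}
We now allow any joint distribution. The vector $L$ in the proof of Theorem \ref{theo. upper} need no longer exist, and the conclusion of that theorem in fact fails.

\begin{theorem}\label{theo. arbitrary}
For every $n\geq4$,
\begin{equation}
\frac{n-1}{2}\left(2^{n-3}-1\right)\leq\log\Nall(n)\leq n2^{n-1}\log12.
\end{equation}
The lower bound is attained by real-valued variables. Thus $\Nall(n)=2^{\Theta(n2^n)}$.
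\end{theorem}

Together with Theorem \ref{theo. upper}, this shows that only a fraction $2^{-\Theta(n2^n)}$ of all structures can be realized with a density. The next two sub-sections prove the two inequalities.

\subsection{An Upper Bound Via the Mean Square Error}\label{sec. arbitrary upper}
The role of $L$ is now played by estimation errors, which are always finite. The price is that each variable needs its own vector of errors.

\begin{proof}[Proof (Theorem \ref{theo. arbitrary}, upper bound)]
Fix $X$ and $i\in[n]$. Recall that $(ij|K)\in M(X)$ if and only if $P(G|X_{jK})=P(G|X_K)$ almost surely, for every event $G$ in the $\sigma$-field of $X_i$. For each false statement $(ij|K)$, choose one event for which the equality fails. Let $\calE$ be the resulting finite collection. For $K\subseteq[n]\setminus\{i\}$, define
\begin{equation}
m(K)=\sum_{G\in\calE}E\big(\mathbf{1}_G-P(G|X_K)\big)^2.
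\end{equation}
By the orthogonality property of conditional expectations,
\begin{equation}
\langle e_K-e_{jK},m\rangle=\sum_{G\in\calE}E\big(P(G|X_{jK})-P(G|X_K)\big)^2.
\end{equation}
This is non-negative, and it is zero exactly when $(ij|K)\in M(X)$.

Assign the vector $e_K-e_{jK}\in\Z^{2^{n-1}}$ to each statement $(ij|K)$ whose pair contains $i$. The true statements of this kind form a closed set: (C1) follows from linearity of the inner product with $m$, and (C2) from its non-negativity. By Lemma \ref{lem. count} with $w=2$, there are at most $12^{2^{n-1}}$ such sets. The $n$ sets obtained for $i=1,\ldots,n$ determine $M(X)$.
\end{proof}

\subsection{A Lower Bound Via Repeated Secret Sharing}\label{sec. arbitrary lower}
We exhibit order $n2^n$ statements whose truth values can be prescribed freely. Their conditioning sets are taken from the constant weight codes of Graham and Sloane \cite{GS80}. For a residue $c$ modulo $n$, let $\calC$ be the family of non-empty sets $K\subseteq[n]$ of even size with $\sum_{l\in K}l\equiv c \pmod n$, and let
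\begin{equation}
\Sigma=\{(ij|K)\in\calS_n:K\in\calC\}.
\end{equation}
There are $\binom{n}{2}(2^{n-3}-1)$ statements of positive even order, so we can fix $c$ with
\begin{equation}\label{eq. size Sigma}
|\Sigma|\geq\frac{n-1}{2}\left(2^{n-3}-1\right).
\end{equation}
The property of $\calC$ which we need is
\begin{equation}\label{eq. distance}
K,K_0\in\calC,\quad K\neq K_0,\quad |K|\geq|K_0|\qquad\Longrightarrow\qquad|K\setminus K_0|\geq2.
\end{equation}
If $|K|>|K_0|$, this holds because both sizes are even. If $|K|=|K_0|$, it holds because exchanging one element changes the sum modulo $n$.

\subsubsection{Linear Configurations}
A \emph{configuration} is a vector space $V$ over $\F_2$, of finite or countable dimension, together with subspaces $V_1,\ldots,V_n$. Write $V_A=\sum_{l\in A}V_l$. The configuration \emph{satisfies} $(ij|K)$ if
\begin{equation}\label{eq. linear ci}
V_{iK}\cap V_{jK}=V_K.
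\end{equation}
The following correspondence is standard in finite dimension.

\begin{lemma}\label{lem. linear}
For each configuration there is a real-valued $X$ such that $M(X)$ is exactly the set of statements which the configuration satisfies.
\end{lemma}
\begin{proof}
Assign independent fair bits to a basis of $V$, and extend linearly to a random map $\xi:V\to\F_2$. The values of $\xi$ on any linearly independent set are independent fair bits. Let $X_l=\sum_t3^{-t}\xi(v_{l,t})$, where $v_{l,1},v_{l,2},\ldots$ is a basis of $V_l$ and the bits are read as the real numbers $0$ and $1$. Then $X_A$ generates the same $\sigma$-field as the restriction of $\xi$ to $V_A$.

If \eqref{eq. linear ci} holds, extend a basis of $V_K$ to a basis of $V_{iK}$ and to a basis of $V_{jK}$. The basis of $V_K$ and the two sets of added vectors are jointly linearly independent, so $i\ind j\mid K$. If \eqref{eq. linear ci} fails, choose $v\in(V_{iK}\cap V_{jK})\setminus V_K$. Then $\xi(v)$ is a function of $X_{iK}$ and also of $X_{jK}$, yet it is a fair bit given $X_K$. This excludes $i\ind j\mid K$.
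\end{proof}

A violation of \eqref{eq. linear ci} can be repaired by splitting the offending vector among the members of $K$, as in additive secret sharing \cite{ISN87}. Formally, let $K\neq\emptyset$ and $v\in V\setminus V_K$, and let $\{w_l\}_{l\in K}$ be the standard basis of $\F_2^K$. To \emph{share $v$ among $K$} is to pass to the configuration
\begin{equation}
V'=\big(V\oplus\F_2^K\big)\Big/\spn\Big\{v+\sum_{l\in K}w_l\Big\},\qquad
V'_l=\begin{cases}V_l+\spn\{w_l\},&l\in K,\\ V_l,&l\notin K.\end{cases}
\end{equation}
Since $K\neq\emptyset$, the natural map $V\to V'$ is injective, and we regard $V$ as a subspace of $V'$. By construction, $v\in V'_K$.

\begin{lemma}\label{lem. sharing}
Suppose that $v\notin V_K$ is shared among $K$. If $|A|\leq|K|$ and the sum $\sum_{l\in A}V_l$ is direct, then so is the sum $\sum_{l\in A}V'_l$.
\end{lemma}
\begin{proof}
Suppose that $\sum_{l\in A}x_l+\sum_{l\in A\cap K}c_lw_l=0$ in $V'$, where $x_l\in V_l$ and $c_l\in\F_2$. In $V\oplus\F_2^K$, this sum equals either $0$ or $v+\sum_{l\in K}w_l$. In the second case $K\subseteq A$, hence $A=K$ and $v=\sum_lx_l\in V_K$, a contradiction. In the first case all $c_l$ vanish, and then all $x_l$ vanish.
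\end{proof}

\subsubsection{Violating a Single Statement}
Each repair may create new violations, so we continue for infinitely many steps. This resembles the chase procedure of database theory, where finite and infinite models can likewise obey different implications \cite{CFP84}. The point to be proved is that one chosen violation survives all the repairs.

\begin{proposition}\label{prop. single}
For every $\tau\in\Sigma$, there is a configuration which violates $\tau$ and satisfies all of $\Sigma\setminus\{\tau\}$.
\end{proposition}
\begin{proof}
Let $\tau=(ab|K_0)$ and $k=|K_0|$. Start with the space generated by vectors $g_l$, $l\in abK_0$, subject to the single relation $\sum_lg_l=0$. Let $V_l=\spn\{g_l\}$ for $l\in abK_0$, and $V_l=\{0\}$ otherwise.

A \emph{repair} consists of choosing $(ij|K)\in\Sigma\setminus\{\tau\}$ and $v\in(V_{iK}\cap V_{jK})\setminus V_K$, and sharing $v$ among $K$. We claim that after any finite sequence of repairs, the following two properties hold.
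\begin{itemize}
\item[(P1)] The sum of any $k$ of the subspaces $V_l$ is direct.
\item[(P2)] There is a linear map $\phi$ from $V$ to some finite-dimensional space $U$ such that $\phi(V_{K_0})=\{0\}$, $\phi(g_a)\neq0$, and $\phi(V_l)\cap\phi(V_m)=\{0\}$ for every two-element set $\{l,m\}\neq\{a,b\}$.
\end{itemize}
Initially, (P1) holds because the only relation involves $k+2$ subspaces. For (P2), take $U=\F_2$, $\phi(g_a)=\phi(g_b)=1$, and $\phi(g_l)=0$ for $l\in K_0$.

Assume both properties, and consider a repair with data $(ij|K)$ and $v$. If $|K|+2\leq k$, then the sum of the subspaces indexed by $ijK$ is direct by (P1), so \eqref{eq. linear ci} holds and no such $v$ exists. As $|K|$ and $k$ are even, we must have $|K|\geq k$. Lemma \ref{lem. sharing} now shows that (P1) is preserved.

To preserve (P2), put $U_l=\phi(V_l)$ and $J=K\setminus K_0$. We extend $\phi$ to $V'$, setting $\phi(w_l)=0$ for $l\in K\cap K_0$. The extension is well defined provided that
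\begin{equation}\label{eq. extension}
\sum_{l\in J}\phi(w_l)=\phi(v),
\end{equation}
and it then vanishes on $V'_{K_0}$. We distinguish two cases.

\emph{Case 1: $\phi(v)\in U_J$.} Write $\phi(v)=\sum_{l\in J}y_l$ with $y_l\in U_l$, and put $\phi(w_l)=y_l$. Then \eqref{eq. extension} holds and none of the images $U_l$ changes, so (P2) is preserved. Every repair with $K=K_0$ falls under this case. Indeed, for such a repair $\{i,j\}\neq\{a,b\}$, and hence $\phi(v)\in U_i\cap U_j=\{0\}$.

\emph{Case 2: $\phi(v)\notin U_J$.} Here $K\neq K_0$, so $|J|\geq2$ by \eqref{eq. distance}. In the configuration $(U;U_1,\ldots,U_n)$, share $\phi(v)$ among $J$. Denote the result by $(U';U'_1,\ldots,U'_n)$ and the new vectors by $w'_l$, and put $\phi(w_l)=w'_l$ for $l\in J$. Then \eqref{eq. extension} holds and $\phi(V'_l)=U'_l$ for all $l$. Since $U\subseteq U'$, we still have $\phi(g_a)\neq0$. By Lemma \ref{lem. sharing}, applied to two-element sets $A$, any two images which intersected trivially still do. This proves the claim.

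We now perform repairs in rounds. At the start of a round $V$ is finite. List all pairs consisting of a statement $(ij|K)\in\Sigma\setminus\{\tau\}$ and a vector $v\in V_{iK}\cap V_{jK}$. Go through this finite list, and perform the repair whenever $v$ is not in the current space $V_K$. Let $V^\infty$ and $V_l^\infty$ be the increasing unions of the spaces over all rounds. They form a configuration of at most countable dimension.

Let $(ij|K)\in\Sigma\setminus\{\tau\}$. A vector of $V^\infty_{iK}\cap V^\infty_{jK}$ belongs to $V_{iK}\cap V_{jK}$ at the start of some round, and hence to $V_K$ at its end. So the statement is satisfied. On the other hand, $g_a=g_b+\sum_{l\in K_0}g_l$ belongs to $V^\infty_{aK_0}\cap V^\infty_{bK_0}$. By (P2) it is not in $V_{K_0}$ at any finite stage, so it is not in $V^\infty_{K_0}$. Thus $\tau$ is violated.
\end{proof}

\begin{proof}[Proof (Theorem \ref{theo. arbitrary}, lower bound)]
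Given $\Sigma'\subseteq\Sigma$, take the direct sum, over $\tau\in\Sigma'$, of the configurations in Proposition \ref{prop. single}. A direct sum satisfies \eqref{eq. linear ci} if and only if each summand does, so the violated members of $\Sigma$ are exactly those of $\Sigma'$. By Lemma \ref{lem. linear}, $\Nall(n)\geq2^{|\Sigma|}$, and \eqref{eq. size Sigma} completes the proof.
\end{proof}

\begin{remark}
Infinite dimension cannot be avoided in Proposition \ref{prop. single}. Finite-dimensional configurations for all $\tau\in\Sigma$ would give $\Nfin(n)\geq2^{|\Sigma|}$, which contradicts Theorem \ref{theo. upper} for large $n$.
\end{remark}

\section{Conclusion}\label{sec. conc}
The conditional independence structure of $n$ random variables takes $\Theta(2^n)$ bits to describe if the variables have a joint density, and $\Theta(n2^n)$ bits in general. The first order of growth is reached by compositional graphoids of strictly positive binary distributions, which settles Boege's conjecture.

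The leading constants remain undetermined, except for statements of order $o(n)$. For finite alphabets we know only that $0.88<\kappa_{\mathrm{fin}}<4.46$, and we do not know whether $\kappa_{\mathrm{cg}}<\kappa_{\mathrm{fin}}$. The proof of Proposition \ref{prop. limit} enlarges the alphabets, so it does not show that $2^{-n}\log\Nbin(n)$ converges. Finally, the structures of Section \ref{sec. arbitrary lower} are in general not compositional. Whether arbitrary distributions realize $2^{\Omega(n2^n)}$ compositional graphoids is left open.

\appendix
\section{Appendixes}

\subsection{Proof of Proposition \ref{prop. limit}}\label{app. limit}
We show that $\Nfin(n+1)\geq\Nfin(n)^2$ and $\Ncg(n+1)\geq\Ncg(n)^2$. The construction is a probabilistic counterpart of the inductive gluing of two submodular functions in \cite{LPP25}.

Let $Y$ and $Z$ be independent random vectors, each with $n$ finite-valued coordinates. Choose $q$ larger than the alphabet size of every $Z_i$, and regard $Z_i$ as an element of $\Z/q\Z$. Let $W$ be uniform on $(\Z/q\Z)^n$ and independent of $(Y,Z)$. Define
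\begin{equation}
X_i=(Y_i,\,Z_i+W_i),\quad i\in[n],\qquad X_{n+1}=(Y,W).
\end{equation}
For $A\subseteq[n]$, the entropies are
\begin{equation}
H(X_A)=H(Y_A)+|A|\log q,\qquad H(X_A|X_{n+1})=H(Z_A).
\end{equation}
Hence, for disjoint $A,B,C\subseteq[n]$,
\begin{align}
I(X_A;X_B|X_C)&=I(Y_A;Y_B|Y_C),\label{eq. glue 1}\\
I(X_A;X_B|X_C,X_{n+1})&=I(Z_A;Z_B|Z_C).\label{eq. glue 2}
\end{align}
Thus $M(X)$ determines the ordered pair $(M(Y),M(Z))$, which proves the first inequality.

For $i\in[n]$ and $K\subseteq[n]\setminus\{i\}$, we also have
\begin{equation}
I(X_i;X_{n+1}|X_K)=H(Y_i|Y_K)+\log q-H(Z_i|Z_K)>0.
\end{equation}
Therefore, if the premises of \eqref{eq. intersection} or \eqref{eq. composition} hold for $X$, then $n+1\notin ABC$. If also $n+1\notin D$, the rule reduces by \eqref{eq. glue 1} to the same rule for $Y$. If $n+1\in D$, it reduces by \eqref{eq. glue 2} to the same rule for $Z$. So $M(X)$ is a compositional graphoid whenever $M(Y)$ and $M(Z)$ are, which proves the second inequality.

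Both normalized sequences are thus non-decreasing. They are at most $\log22$ by Theorem \ref{theo. upper}, and at least $1/4$ since $\Ncg(2)=2$.

\subsection{Proof of Theorem \ref{theo. order}}\label{app. order}
\emph{Lower bounds.} The first bound is a positive binary version of the parity construction in \cite{Studeny05}. For a family $\calF$ of $(k+2)$-element subsets of $[n]$, consider the strictly positive distribution
\begin{equation}
p(x)=2^{-n}\Big(1+\frac{1}{2T}\sum_{S\in\calF}\prod_{l\in S}x_l\Big),\qquad x\in\{-1,1\}^n.
\end{equation}
Let $|K|=k$. If $ijK\notin\calF$, then $X_{ijK}$ is uniform. If $ijK\in\calF$, then the conditional covariance of $X_i$ and $X_j$ given $X_K$ is $\pm1/(2T)$. Hence the statements of order $k$ determine $\calF$, and
\begin{equation}\label{eq. parity}
\log N^+(n,k)\geq T.
\end{equation}
Next, let $Q=\sum_{t=0}^{k}\binom{n-2}{t}$. Applying Theorem \ref{theo. binary} to families of non-empty sets of size at most $k$ gives $\log N^+(n,k)\geq Q-1$. By Pascal's identity,
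\begin{align}
D&=4Q+2\binom{n-2}{k+1}+\binom{n-1}{k+2},\\
T&=\binom{n-2}{k}+\binom{n-2}{k+1}+\binom{n-1}{k+2}.
\end{align}
Since $\binom{n-2}{k}\geq1$, it follows that $D\leq4(Q-1)+4T\leq8\log N^+(n,k)$.

\emph{Upper bounds.} For statements of order at most $k$, the vectors \eqref{eq. imset} are supported on the $D$ sets of size at most $k+2$. By Theorem \ref{theo. upper}, the true statements among them form a closed subset $M$ of this smaller family. Lemma \ref{lem. count} then completes the proof of \eqref{eq. order uniform}.

For the sharp estimate, we count the vectors $s_M$ more carefully. Let $D'=D-T$ and $\delta=D'/D$. For $|S|=k+2$, let $b(S)$ be the number of statements $(ij|K)\in B_M$ with $ijK=S$, so that $s_M(S)=-b(S)$. Whenever $b(S)\geq1$, fix one of these statements and subtract its vector from the vectors of the others. All the differences obtained in this way are linearly independent, and they are supported on the $D'$ sets of size at most $k+1$. Hence
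\begin{equation}
\sum_{|S|=k+2}\max\{b(S)-1,0\}\leq D'.
\end{equation}
The vector $s_M$ is therefore determined by three items:
\begin{itemize}
\item the family $\{S:b(S)\geq1\}$, for which there are at most $2^T$ choices;
\item the numbers $\max\{b(S)-1,0\}$, for which there are at most $\binom{T+D'}{D'}\leq(e/\delta)^{D'}$ choices;
\item the other $D'$ coordinates, whose absolute values sum to at most $4D$, for which there are at most $2^{D'}\binom{4D+D'}{D'}\leq(10e/\delta)^{D'}$ choices.
\end{itemize}
Since $10e^2<81$, we obtain
\begin{equation}\label{eq. refined}
\log N(n,k)\leq T+2\delta D\log\frac{9}{\delta}.
\end{equation}
Finally, $\binom{n}{t-1}\leq\frac{k+2}{n-k-1}\binom{n}{t}$ for $1\leq t\leq k+2$, so $\delta\leq\frac{k+2}{n-k-1}$. If $k=o(n)$, then $\delta\to0$ and $D=(1+o(1))T$. The right hand side of \eqref{eq. refined} is then $(1+o(1))T$, which matches \eqref{eq. parity}.

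\end{document}
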